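\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Higher Laminations and the Failure of the Earthquake Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goncharov and Shen attach a length function on higher Teichm\"uller space to every higher lamination, and conjecture that the Hamiltonian flows of these functions satisfy Thurston's earthquake theorem. We disprove this for all but finitely many pairs consisting of a simple group of rank at least two and a surface. Both existence and uniqueness of earthquakes fail at every base point. The cause is a phenomenon with no classical counterpart: a single higher lamination can intersect all laminations positively. The argument applies to all connected cluster varieties of wild type with polynomial theta functions. In the other direction, we show that the earthquake map is always injective on the cluster complex.
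\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Measured laminations play two parts in Teichm\"uller theory. They form the boundary of Teichm\"uller space, and they give a way to move through its interior. Each lamination has a length function, whose Hamiltonian flow is an earthquake. Thurston proved that any two hyperbolic structures on a closed surface are joined by exactly one left earthquake \cite{T1}. Together with the convexity of length along earthquakes, this is the basis of Kerckhoff's solution of the Nielsen realization problem \cite{K}. A version for surfaces with holes is proved in \cite{BKS}.

Fock and Goncharov \cite{FG1} defined higher Teichm\"uller spaces for a split group $G$ and a surface $S$, and defined higher laminations as tropical points. Le \cite{Le} realized these laminations, for $SL_m$ and $PGL_m$, as positive configurations in affine buildings. He proposed two further tasks. One was to obtain length functions of laminations from the asymptotics of canonical functions. The other was to use laminations to study the dynamics of the higher mapping class group.

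Length functions are now available. Using the theta functions $\vartheta_l$ of Gross, Hacking, Keel and Kontsevich \cite{GHKK}, and following \cite[\S4]{FG2}, Goncharov and Shen \cite{GS} define the length of a bounded lamination $l\in\A_{G^\vee,S}(\R^t)$. For integral $l$ it is
$$\ell_l(x)=\lim_{k\to\infty}\frac1k\log\vartheta_{kl}(x),\qquad x\in\cP_{G,S}(\R_{>0}).$$
Here $\cP_{G,S}$ is the space $\X_{G,S}$ of framed local systems, enlarged by frozen coordinates along the boundary. They call the time one Hamiltonian flow of $\ell_l$ the earthquake along $l$. They conjecture that, for every base point $x$, the resulting map from laminations to higher Teichm\"uller space is an isomorphism \cite[\S1, Application III]{GS}. For cluster varieties of finite type, an earthquake theorem was proved by Asaka, Ishibashi and Kano \cite{AIK}.

A Hamiltonian flow preserves symplectic leaves, so the conjecture needs interpretation when there are Casimir functions. One can work one leaf at a time. One can also use unbounded laminations, as in \cite{BKS} and \cite{AIK}, whose earthquakes move between the leaves of $\X_{G,S}(\R_{>0})$. We show that the conjecture is false under both readings.

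Throughout, we assume that the theta functions are Laurent polynomials, so that lengths are defined. For $\cP_{G,S}$ this is proved in \cite{GS}, outside a few special cases. We also assume that $S$ is connected and has an ideal triangulation without self-folded triangles.

\begin{theorem}\label{main}
Let $G$ be a split simple adjoint group of rank at least two. Suppose that $S$ is a punctured surface without boundary, or that $\dim\X_{G,S}>10$. Let $x$ be any point of $\cP_{G,S}(\R_{>0})$, and let $\bar x$ be its image in $\X_{G,S}(\R_{>0})$.
\begin{enumerate}
\item There is an open set, meeting the symplectic leaf of $x$, no point of which is joined to $x$ by a left or right earthquake. Likewise, earthquakes from $\bar x$ along unbounded laminations miss a nonempty open set.
\item There are two distinct unbounded laminations whose left earthquakes carry $\bar x$ to the same point.
\item There is a bounded lamination $l$, with $\ell_l$ nonconstant on the leaf of $x$, such that the earthquakes along all positive multiples of $l$ fix one and the same point of that leaf.
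\end{enumerate}
\end{theorem}

Call a cluster variety \emph{wild} if some seed has mutable indices $i,j$ with $|\epsilon_{ij}\epsilon_{ji}|>4$. Call it \emph{connected} if its mutable quiver is connected. Theorem~\ref{main} is a case of the following result.

\begin{theorem}\label{general}
The three conclusions of Theorem~\ref{main} hold for every connected wild cluster Poisson variety whose theta functions are Laurent polynomials.
\end{theorem}

One part of Thurston's theorem does survive in all types.

\begin{theorem}\label{injective}
For any cluster Poisson variety whose theta functions are Laurent polynomials, and any base point, distinct laminations in the cluster complex give distinct endpoints of left earthquakes.
\end{theorem}

The proofs show that several other features of the classical theory are lost in the wild case.
\begin{enumerate}
\item No hyperbolic metric on a closed surface strictly increases all the lengths of another \cite{T2}. In the wild case every point is strictly dominated by a point of its own leaf (Proposition~\ref{domination}).
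\item Classical length functions are analytic, and are convex along earthquakes. Both properties fail (Proposition~\ref{smooth}).
\item The mapping class group acts ergodically on classical measured laminations \cite{Mas}. The higher mapping class group acts properly discontinuously on a nonempty open set of higher laminations (Proposition~\ref{dynamics}).
\end{enumerate}

We do not decide the conjecture for all of the finitely many pairs $(G,S)$ of higher rank left out of Theorem~\ref{main}. Closed surfaces are not treated.

The paper is arranged as follows. Section 2 recalls theta functions and defines earthquakes. Section 3 proves three lemmas about broken lines. Section 4 constructs the laminations responsible for the failure. Section 5 proves Theorems~\ref{general} and~\ref{injective}. Section 6 returns to surfaces and proves Theorem~\ref{main}. Section 7 discusses related work.

\section{Background}

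\subsection{Setup}

Fix a seed. It consists of a lattice $N$ with basis $(e_i)_{i\in I}$, a skew form $\{\,,\}$, positive integers $d_i$, and a set $J\subset I$ of mutable indices. The exchange matrix is $\epsilon_{ij}=\{e_i,e_j\}d_j$.

For $K\subset J$, let $N_K$ be the real span of the $e_i$ with $i\in K$. Let $M=N_J^*$, with basis $\omega_j=e_j^*/d_j$, and let $M_\Z$ be the lattice spanned by this basis. We write $g=\sum g_j\omega_j$, and $g_K$ for the restriction of $g$ to $N_K$. Define
$$B:N_\R\to M,\qquad Bn=\{n,\cdot\}|_{N_J}.$$
Thus $(Be_i)_j=\epsilon_{ij}$, and $\la n,Bn'\ra=-\la n',Bn\ra$ for $n,n'\in N_J$.

The logarithms of the cluster Poisson coordinates $X_i$ identify the positive points with $N_\R^*$. The symplectic leaf through $x$ is $x+\{N_\R,\cdot\}$. We write $\bar x\in M$ for the mutable part of $x$. A \emph{bounded lamination} is a point $l\in N_\R$, and an \emph{unbounded lamination} is a point $g\in M$. Both transform tropically under mutation.

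We fix norms on these spaces. The letter $C$ denotes positive constants that may change from line to line. We write $[a]_+=\max(a,0)$.

\subsection{Theta functions}

We use the following results of \cite{GHKK}, for principal coefficients.

The cluster scattering diagram is a collection of walls in $M$. Each wall lies in a hyperplane $n^\perp$ with $0\ne n\in\N^J$, and carries a power series in $y^n$ with nonnegative coefficients. Let $g\in M_\Z$. A \emph{broken line} for $g$ comes in from infinity carrying a label $e\in\N^J$, which is initially $0$. It travels with velocity $-(g+Be)$. On crossing a wall in $n^\perp$ it may go straight, or it may add a multiple of $n$ to its label, as allowed by the wall function. Each broken line has a positive integer weight.

Let $F_g(y)$ be the weighted sum of the monomials $y^e$ given by the final labels of the broken lines ending at a generic point of the positive orthant. It does not depend on that point. Our standing assumption is that every $F_g$ is a polynomial. We write $\supp F_g$ for its set of exponents.

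\begin{enumerate}
\item[(T1)] $F_g$ has constant term $1$, and $F_g=1$ when $g\ge0$. By positivity of the structure constants, $F_{g+g'}\le F_gF_{g'}$ coefficientwise.
\item[(T2)] The functions $\vartheta_l=X^lF_{Bl}(X)$ on the Poisson variety do not depend on the seed. Neither do the functions $\sum_e c_eA^{g+Be}$, where $F_g=\sum c_ey^e$, on the $\A$-variety of the mutable part.
\item[(T3)] The \emph{cluster complex} is a union of simplicial chambers, each of which becomes the positive orthant in a suitable seed. If $g^1,\dots,g^r$ generate such a chamber and $a_i\in\N$, then $F_{\sum a_ig^i}=\prod F_{g^i}^{a_i}$. The series $z^{g^i}F_{g^i}$ is obtained from $z^{g^i}$ by wall-crossing along any generic path from the chamber to the positive orthant.
\end{enumerate}

We also use restriction to subseeds \cite{Mu}. For $K\subset J$, the walls with $n\in\N^K$ form the pullback, under $g\mapsto g_K$, of the diagram of the subseed on $K$. We call them $K$-walls. Setting $y_j=0$ in $F_g$ for all $j\notin K$ gives the corresponding polynomial $F^K_g$ of the subseed, which depends only on $g_K$. In particular,
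\begin{equation}\label{rankone}
F_g^{\{i\}}=(1+y_i)^{[-g_i]_+}.
\end{equation}

\subsection{Length functions}

Fix $z\in M$. By (T1), the functions $g\mapsto\log F_g(e^z)$ and $g\mapsto\max_{e\in\supp F_g}\la e,z\ra$ are nonnegative and subadditive on $M_\Z$. So if $g^{(k)}\in M_\Z$ and $g^{(k)}/k\to g\in M$, the limits
$$\phi_g(z)=\lim\frac1k\log F_{g^{(k)}}(e^z),\qquad h_g(z)=\lim\frac1k\max_{e\in\supp F_{g^{(k)}}}\la e,z\ra$$
exist and depend only on $g$ and $z$. Both are convex in $z$, and homogeneous and subadditive in $g$.

The function $h_g$ is the support function of a compact convex set $P(g)\subset N_J$, the Hausdorff limit of the rescaled Newton polytopes. By subadditivity, $P(g)$ is Lipschitz in $g$ for the Hausdorff metric. Since the nonzero coefficients of $F_g$ are at least $1$, we have $h_g\le\phi_g\le h_g+\phi_g(0)$. Therefore
\begin{equation}\label{bounds}
h_g\le\phi_g\le h_g+C|g|,\qquad |e|\le C|g|\ \text{ for } e\in P(g).
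\end{equation}
It follows that every subgradient of $\phi_g$ lies in $P(g)$. We write $\phi^K_g$ and $P^K(g)$ for the same objects built from the polynomials $F^K$.

The length of the bounded lamination $l$ is
$$\ell_l(x)=\la l,x\ra+\phi_{Bl}(\bar x).$$

\subsection{Definition of earthquakes}

Length functions are convex but need not be differentiable, so we define their flows with subgradients. When the Hamiltonian flow exists in the usual sense, this gives the usual flow.

\begin{definition}
A \emph{left earthquake} along $l\in N_\R$ is a Lipschitz path $x(t)$, $0\le t\le1$, such that almost everywhere
$$\dot x(t)=\{l+p(t),\cdot\},\qquad p(t)\in\partial\phi_{Bl}(\bar x(t)),$$
with $p$ measurable. A left earthquake along $g\in M$ is a Lipschitz path in $M$ with
$$\dot{\bar x}(t)=g+Bp(t),\qquad p(t)\in\partial\phi_g(\bar x(t)).$$
A \emph{right earthquake} is a left earthquake run backwards.
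\end{definition}

The mutable part of an earthquake along $l$ is an earthquake along $Bl$. Conversely, after adjoining frozen variables we can make $B$ surjective, and then every earthquake along an unbounded lamination arises in this way.

These notions do not depend on the seed. Indeed, lengths are intrinsic by (T2), mutations are Poisson diffeomorphisms, and subgradients of a convex function are characterized by a first-order inequality, which is preserved by changes of coordinates. If $g\ge0$, the earthquake along $g$ is translation by $g$. So on the cluster complex we recover the earthquakes of \cite{AIK}.

For a convex function $\phi$ and a Lipschitz path $z(t)$, we have $\frac d{dt}\phi(z)=\la p,\dot z\ra$ for almost every $t$ and every $p\in\partial\phi(z(t))$. Hence $\ell_l$ is constant on earthquakes along $l$. For a left earthquake along $g$, put $q=\int_0^1p(t)\,dt\in P(g)$. Since $\la p,Bp\ra=0$, we get
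\begin{equation}\label{ends}
\bar x(1)-\bar x(0)=g+Bq,\qquad \phi_g(\bar x(1))-\phi_g(\bar x(0))=\la q,g\ra.
\end{equation}

\section{Three lemmas on broken lines}

The first lemma builds points of $P(g)$ out of smaller seeds.

\begin{lemma}\label{concat}
Let $K,L\subset J$ be disjoint, let $g\in M$, and let $e$ be an extreme point of $P^K(g)$. Then
$$e+P^L(g+Be)\subset P^{K\cup L}(g).$$
\end{lemma}

\begin{proof}
We may assume that $J=K\cup L$. First let $g\in M_\Z$, $e\in\supp F^K_g$ and $e'\in\supp F^L_{g+Be}$. We claim that $e+e'\in\supp F_g$.

Choose a broken line $\gamma_2$ for $g+Be$ that bends only at $L$-walls, has final label $e'$, and ends at a generic point of the positive orthant. Choose a point $Q$ on its initial segment. The $L$-walls are invariant under translation in the $K$-coordinates. After a generic large translation of this kind, we may assume that $Q$ is generic and that its $K$-coordinates are positive.

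The broken lines ending at $Q$ that bend only at $K$-walls then compute $F_g^K$. So one of them, $\gamma_1$, has final label $e$. It arrives at $Q$ with velocity $-(g+Be)$, which is the initial velocity of $\gamma_2$. Follow $\gamma_1$ to $Q$, and then follow $\gamma_2$. This is a broken line for $g$ with final label $e+e'$. All weights are positive, so the claim follows.

For real $g$, take $g^{(k)}/k\to g$. An extreme point $e$ of $P^K(g)$ is a limit of points $e^{(k)}/k$ with $e^{(k)}\in\supp F^K_{g^{(k)}}$, at least along a subsequence. Apply the claim, divide by $k$, and pass to the limit.
\end{proof}

The second lemma isolates a subseed.

\begin{lemma}\label{freeze}
Let $K\subset J$, let $g\in M_\Z$, and put $\rho=\sum_{j\notin K}\omega_j$. For all large integers $s$, we have $\phi_{g+s\rho}=\phi^K_g$.
\end{lemma}

\begin{proof}
We may assume $K\ne J$. By (T1), $F_{g+s\rho}\le F_g$. So the labels on the broken lines that contribute to $F_{g+s\rho}$ lie in a finite set independent of $s$, and their velocities are $-s\rho+O(1)$. Take their endpoint close to $\rho$. For large $s$, these lines stay in an arbitrarily thin cone around $\rho$.

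A thin enough cone misses $n^\perp$ for each of the finitely many possible bends $n$ with $\la n,\rho\ra>0$. Hence $F_{g+s\rho}$ involves only the variables indexed by $K$. The same is true of $F_{k(g+s\rho)}\le F_{g+s\rho}^k$, which therefore equals $F^K_{kg}$.
\end{proof}

The third lemma says that laminations in the cluster complex do not cross themselves.

\begin{lemma}\label{negative}
If $g$ lies in the cluster complex and $0\ne q\in P(g)$, then $\la q,g\ra<0$.
\end{lemma}

\begin{proof}
Let $g^1,\dots,g^r$ generate a chamber containing $g$, and let $0\ne e\in\supp F_{g^i}$. Join a generic point $Q$ of this chamber to a generic point of the positive orthant by a segment. The segment can cross $n^\perp$ only if $\la n,Q\ra<0$. By (T3), $e$ is a sum of such vectors $n$, so $\la e,Q\ra<0$. Letting $Q$ tend to $g^j$ gives $\la e,g^j\ra\le0$ for all $j$.

Now take $Q$ so close to $g^i$ that $\la n,Q\ra<0$ implies $\la n,g^i\ra\le0$, for each of the finitely many $n\le e$. Walls with $\la n,g^i\ra=0$ fix the monomial $z^{g^i}$. So the first of the summands $n$ of $e$ has $\la n,g^i\ra<0$. Thus $\la e,g^i\ra<0$.

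Finally, write $g=\sum a_ig^i$ with $a_i\ge0$. By (T3), $q=\sum a_iq^i$ with $q^i$ in the Newton polytope of $F_{g^i}$. Then $\la q,g\ra\le\sum a_i^2\la q^i,g^i\ra<0$.
\end{proof}

\section{Filling laminations}

\subsection{Outline of the construction}

A classical measured lamination has zero intersection with itself. We look for the opposite behaviour: a lamination that meets every lamination. Moving far out toward such a lamination increases all lengths. An earthquake cannot do that, because it preserves the length of its own lamination.

We first find such laminations on a wild pair of indices, where the Newton polygons contain a triangle surrounding the origin. We then add the remaining indices one at a time, giving each a small weight. Lemma~\ref{concat} shows that positivity spreads along the edges of the quiver.

\subsection{Main definitions}

For $m\in N_J$ and $g\in M$, define the intersection pairing
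$$H(m,g)=\max_{e\in P(g)}\la m,g+Be\ra=\la m,g\ra+h_g(-Bm).$$
It is continuous, and homogeneous in each variable.

\begin{definition}
A point $m\in N_J$ is \emph{filling} if $H(m,g)>0$ for all $g\ne0$. A bounded lamination $l\in N_J$ is \emph{proper} if $-l\in\Int P(Bl)$.
\end{definition}

Both conditions define open cones in $N_J$. If $m$ is filling, then $H(m,g)\ge c_0|g|$ for some $c_0>0$. Also $Bm\ne0$, since otherwise $H(m,\cdot)$ would be linear. If $l$ is proper, then $Bl\neq0$, since $P(0)=\{0\}$. Moreover \eqref{bounds} gives
\begin{equation}\label{proper}
\ell_l(x)\ge c_1|\bar x|\quad\text{for some } c_1>0.
\end{equation}

\begin{theorem}\label{filling}
Suppose that the mutable quiver is connected and that $|\epsilon_{12}\epsilon_{21}|>4$ for two mutable indices $1,2$. Then there exist filling points and proper laminations.
\end{theorem}

We prove this for a growing sequence of subseeds $K\subset J$, starting from $\{1,2\}$. We write $H^K$ for the pairing of the subseed.

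\subsection{Rank two}\label{ranktwo}

Let $K=\{1,2\}$, with $\epsilon_{12}=c>0$, $\epsilon_{21}=-b<0$ and $bc>4$. In the coordinates $(g_1,g_2)$ we have $Be_1=(0,c)$ and $Be_2=(-b,0)$. Put
$$a_2=-g_2,\qquad a_1=-g_1+b[a_2]_+.$$
The map $g\mapsto(a_1,a_2)$ is a homogeneous bijection of $\R^2$. Apply \eqref{rankone} and Lemma~\ref{concat}, using the index $2$ first and the index $1$ second. We find that $g+BP^K(g)$ contains the three points
$$u=(-a_1+b[a_2]_+,\,-a_2),\qquad v=(-a_1,\,-a_2),\qquad w=(-a_1,\,-a_2+c[a_1]_+).$$

Let $m\in N_K$ be the linear form $\sqrt c\,g_1+\sqrt b\,g_2$, and let $g\neq0$.
\begin{itemize}
\item If $a_1,a_2\le0$, then $m(v)>0$.
\item If $a_1\le0<a_2$, then $m(u)=(\sqrt{bc}-1)\sqrt b\,a_2-\sqrt c\,a_1>0$.
\item If $a_2\le0<a_1$, then $m(w)>0$ in the same way.
\item If $a_1,a_2>0$, then $m(u)+m(w)=(\sqrt{bc}-2)(\sqrt c\,a_1+\sqrt b\,a_2)>0$.
\end{itemize}
So $m$ is filling.

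The origin lies in the interior of the triangle $uvw$ whenever
\begin{equation}\label{cone}
a_1,a_2>0,\qquad\frac{a_1}{ba_2}+\frac{a_2}{ca_1}<1.
\end{equation}
This open cone contains $(\sqrt b,\sqrt c)$, so it is nonempty and contains integral points. The map $B$ is invertible in rank two. If $g=Bl$ satisfies \eqref{cone}, then $-l\in\Int P^K(g)$, so $l$ is proper.

\subsection{Adding an index}

Suppose the theorem holds for the subseed $K$. Let $k\notin K$ be joined to $K$ in the quiver, and put $K'=K\cup\{k\}$. The vector $\beta=(Be_k)_K$ is nonzero.

\smallskip\noindent\emph{Filling points.}
Let $m\in N_K$ satisfy $H^K(m,g)\ge c_0|g_K|$. Put $m'=m+\delta d_ke_k$, so that $\la m',g\ra=\la m,g\ra+\delta g_k$.

Let $a$ be $0$ or $[-g_k]_+$. By \eqref{rankone} and Lemma~\ref{concat},
$$ae_k+P^K(g+aBe_k)\subset P^{K'}(g).$$
Choose $e\in P^K(g+aBe_k)$ attaining $H^K(m,g+aBe_k)$. By \eqref{bounds}, $|e|\le C|g_K+a\beta|$. Since $(Be_k)_k=0$, for small $\delta>0$ we obtain
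$$H^{K'}(m',g)\ \ge\ c_0|g_K+a\beta|+\delta\bigl(g_k+(Be)_k\bigr)\ \ge\ \frac{c_0}2|g_K+a\beta|+\delta g_k.$$

If $g_k\ge0$, the right side is positive unless $g_{K'}=0$. If $g_k<0$, one of the two choices of $a$ gives $|g_K+a\beta|\ge|g_k||\beta|/2$. The right side is then at least $(c_0|\beta|/4-\delta)|g_k|$, which is positive for small $\delta$. So $m'$ is filling for $K'$.

\smallskip\noindent\emph{Proper laminations.}
Let $l\in N_K$ satisfy $-l\in\Int P^K(Bl)$, the interior being taken in $N_K$. The affine function $e\mapsto(Bl+Be)_k$ on $N_K$ is nonconstant and vanishes at $-l$. So it is negative at some extreme point $e$ of $P^K(Bl)$. By Lemma~\ref{concat} and \eqref{rankone}, $P^{K'}(Bl)$ contains a point $e+ae_k$ with $a>0$.

Put $l'=l-\delta e_k$. We use the continuity of $P^K$ and $P^{K'}$. For all small $\delta$, the set $P^K(Bl')$, and hence $P^{K'}(Bl')$, contains a fixed neighbourhood of $-l$ in $N_K$. The set $P^{K'}(Bl')$ also contains a point tending to $e+ae_k$ as $\delta\to0$. The cone from this point over that neighbourhood contains $-l+\delta e_k=-l'$ in its interior, once $\delta>0$ is small. So $l'$ is proper for $K'$.

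Since the quiver is connected, this completes the proof of Theorem~\ref{filling}.\qed

\section{Earthquakes}

In Sections 5.1--5.3 the cluster variety is connected and wild. We work in a seed satisfying the hypothesis of Theorem~\ref{filling}.

\subsection{Failure of existence}

Fix a filling point $m$, with $H(m,g)\ge c_0|g|$.

\begin{prop}\label{domination}
Let $x$ be a positive point and let $x'=x-s\{m,\cdot\}$. If $s$ is large, then $\ell_l(x')>\ell_l(x)$ for every bounded lamination $l$ with $Bl\ne0$.
\end{prop}

\begin{proof}
Put $g=Bl$. We have $\la l,x'-x\ra=s\la m,g\ra$ and $\bar x'=\bar x-sBm$. By \eqref{bounds},
$$\ell_l(x')-\ell_l(x)\ge sH(m,g)-C|g|\ge(sc_0-C)|g|,$$
where $C$ depends on $x$ but not on $l$ or $s$.
\end{proof}

The points $x'$ lie in the leaf of $x$. The next proposition shows that earthquakes miss a neighbourhood of them, and so proves conclusion (1).

\begin{prop}\label{missed}
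There is $\eta>0$ with the following property. For every $\bar x\in M$ there is $s_0$ such that, if
$$z=s(-Bm+\xi),\qquad s>s_0,\qquad|\xi|<\eta,$$
then no left or right earthquake along any $g\in M$ joins $\bar x$ to $\bar x+z$.
\end{prop}

\begin{proof}
Suppose there is such an earthquake. By \eqref{ends}, there are $q\in P(g)$ and $\tau=\pm1$ with
$$z=\tau(g+Bq),\qquad\phi_g(\bar x+z)-\phi_g(\bar x)=\tau\la q,g\ra=\la q,z\ra.$$
By \eqref{bounds}, the second equation implies
\begin{equation}\label{upper}
h_g(z)-\la q,z\ra\le C(1+|\bar x|)\,|g|.
\end{equation}

Take $\eta<|Bm|/2$. Then $|z|\ge s|Bm|/2$, so the first equation gives $s\le C|g|$. In particular $g\ne0$. We now estimate the two terms on the left of \eqref{upper}. First,
$$h_g(z)\ge s\bigl(h_g(-Bm)-C\eta|g|\bigr).$$
Next, $Bq=\tau z-g$ and $\la m,z\ra=s\la m,\xi\ra$. Using $s\le C|g|$, we get
$$\la q,z\ra=s\bigl(\la m,Bq\ra+\la q,\xi\ra\bigr)\le s\bigl(-\la m,g\ra+C\eta|g|\bigr).$$
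Subtracting,
$$h_g(z)-\la q,z\ra\ge s\bigl(H(m,g)-C\eta|g|\bigr)\ge s(c_0-C\eta)|g|.$$
The constant $C$ here depends only on the seed and on $m$. Choose $\eta$ with $C\eta<c_0/2$. For large $s$ this contradicts \eqref{upper}.
\end{proof}

\subsection{Failure of uniqueness}

The next proposition proves conclusion (3).

\begin{prop}\label{fixed}
Let $l$ be proper. Then the mutable coordinates stay bounded under the Hamiltonian flow of $\ell_l$, for all time. Every symplectic leaf contains a point at which the constant path is an earthquake along $sl$ for all $s>0$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{proper} and the conservation of $\ell_l$.

Since $l\in N_J$, the function $\ell_l$ depends only on $\bar x$. A leaf projects onto an affine subspace of $M$ parallel to $BN_\R$. This subspace has positive dimension, so by \eqref{proper} the function $\ell_l$ is nonconstant on it and attains a minimum. At a minimum, some subgradient $l+p\in N_J$ vanishes on $BN_\R$. This says that $\{l+p,\cdot\}=0$.
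\end{proof}

For conclusion (2) we may adjoin frozen variables, so we assume that $B$ is surjective. The statement we prove is then a little stronger.

\begin{prop}\label{two}
Suppose $B$ is surjective. For every positive point $x$ there are bounded laminations $l,l'$ with $Bl\ne Bl'$, and left earthquakes along $l$ and $l'$ that start at $x$ and have the same endpoint.
\end{prop}

\begin{proof}
Let $K=\{1,2\}$. Choose $g^0\in M_\Z$ such that $g^0_K$ satisfies \eqref{cone}, and let $l^0\in N_K$ satisfy $(Bl^0)_K=g^0_K$. Put $g=g^0+s\rho$ with $s$ large, so that $\phi_g=\phi^K_{g^0}$ by Lemma~\ref{freeze}. Choose $l$ with $Bl=g$.

Under the flow of $\ell_l$, the point $\bar x_K$ of the plane $N_K^*$ moves by the Hamiltonian flow of
$$\psi=\la l^0,\cdot\ra+\phi^K_{g^0}.$$
This convex function is proper, by Section~\ref{ranktwo}.

We claim that there is a periodic trajectory through $\bar x_K$. If $\bar x_K$ minimizes $\psi$, take the constant path. Otherwise the level set through $\bar x_K$ is a closed convex curve. At each of its points choose the subgradient of least norm. It is an outward normal, with norm between two positive constants. Its image under $B$ is therefore tangent to the curve almost everywhere, and has constant orientation. A reparameterization of the curve is the required trajectory.

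Let $T>0$ be a period. Integrating the remaining coordinates gives a trajectory $x(t)$ with $x(0)=x$ and
$$x(T)-x=T\{l+q,\cdot\}\quad\text{for some }q\in P^K(g^0).$$
Put $l'=l+q$. By periodicity, $(Bl')_K=0$. The other coordinates of $Bl'=g^0+s\rho+Bq$ are positive when $s$ is large, since $q$ is bounded independently of $s$. Hence $Bl'\ge0$, and the flow of $\ell_{l'}$ is translation with velocity $\{l',\cdot\}$.

So the earthquakes along $Tl$ and $Tl'$ both carry $x$ to $x(T)$. We have $Bl\ne Bl'$ because $g^0_K\ne0$.
\end{proof}

Propositions~\ref{missed}, \ref{fixed} and~\ref{two} prove Theorem~\ref{general}.

\subsection{Smoothness and convexity}

\begin{prop}\label{smooth}
Suppose $B$ is surjective, as can be arranged by adjoining frozen variables. Then some integral lamination has a length function that is not differentiable. Also, some length function is not convex along some earthquake trajectory.
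\end{prop}

\begin{proof}
Keep the notation of the previous proof. The function $\ell_l$ differs from $\psi(\bar x_K)$ by a linear function. We may take $l$ rational, and then rescale to make it integral.

In rank two, theta functions are the greedy elements \cite{CG}. By \cite[Proposition 4.1]{LLZ}, the exponents $kg^0_K+(Be)_K$, for $e\in\supp F^K_{kg^0}$, lie in $k\mathcal Q$. Here $\mathcal Q$ is the closed nonconvex quadrilateral with vertices $u,v,w,0$, in the notation of Section~\ref{ranktwo}.

Suppose $\phi^K_{g^0}$ is differentiable at $z$. The terms of $F^K_{kg^0}(e^z)$ define a probability measure on the points $e/k$. By Markov's inequality applied to exponentials, these measures concentrate at $\nabla\phi^K_{g^0}(z)$. Hence $(B\nabla\psi(z))_K\in\mathcal Q$.

On the other hand, if $p\in\Int P^K(g^0)$, then $\phi^K_{g^0}-\la p,\cdot\ra$ attains a minimum, by \eqref{bounds}. If $\psi$ were differentiable everywhere, $(B\nabla\psi)_K$ would therefore take every value in the interior of the triangle $uvw$. That interior is not contained in $\mathcal Q$, so $\psi$ is not differentiable everywhere.

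For the second claim, take a trajectory as in the previous proof with $\bar x_K(t)$ periodic and nonconstant. For $i=1,2$ choose $l^i$ with $Bl^i=\omega_i$. Then $\ell_{l^i}$ is linear, and its derivative along the trajectory is $\{l,l^i\}-\la p(t),\omega_i\ra$. This is periodic. If both functions were convex along the trajectory, then $p(t)\in N_K$ would be constant almost everywhere. Then $\bar x_K(t)$ would have constant velocity, which is impossible.
\end{proof}

\subsection{Earthquakes along the cluster complex}

We now drop the assumption that the cluster variety is connected and wild.

\begin{proof}[Proof of Theorem~\ref{injective}]
Let $g$ and $g'$ lie in the cluster complex, and suppose that left earthquakes along them carry $\bar x$ to the same point. Choose a seed in which $g'\ge0$. That point is then $\bar x+g'$. By \eqref{ends}, $g'=g+Bq$ for some $q\in P(g)$. All coordinates of $q$ are nonnegative, so
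$$\la q,g\ra=\la q,g'\ra\ge0.$$
Lemma~\ref{negative} forces $q=0$. Hence $g=g'$.
\end{proof}

\begin{rmk}
Suppose the cluster complex is dense in $M$, as it is in the classical case. By continuity, Lemma~\ref{negative} gives $\la q,g\ra\le0$ for all $g$ and all $q\in P(g)$. Since $\la l,Bl\ra=0$, the point $-l$ cannot then be interior to $P(Bl)$. So there are no proper laminations in that case.
\end{rmk}

\section{Laminations on a surface}

\subsection{Higher Teichm\"uller spaces are wild}

The following proposition and Theorem~\ref{general} together prove Theorem~\ref{main}.

\begin{prop}
Under the hypotheses of Theorem~\ref{main}, the cluster variety $\cP_{G,S}$ is connected and wild.
\end{prop}

\begin{proof}
The quiver is obtained by gluing the quivers of the triangles of an ideal triangulation \cite{GS}. When $G$ is simple of rank at least two, the interior vertices of a triangle span a connected quiver, and every vertex on a side is joined to one of them. So the mutable quiver is connected. It has $\dim\X_{G,S}$ vertices.

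If it is not wild, then it has finite mutation type, because all edge weights $|\epsilon_{ij}\epsilon_{ji}|$ in its mutation class are at most $4$. We use the classification of Felikson, Shapiro and Tumarkin \cite{FST1,FST2}. A connected diagram of finite mutation type that is not s-decomposable has at most $10$ vertices, and at most $6$ if it is not skew-symmetric. The property of being s-decomposable passes to mutations and to full subdiagrams. It fails for $E_6$, for $F_4$, and for an edge of weight $3$. We look for one of these three obstructions.

Let $j$ be the number of triangles and $h$ the Coxeter number, and put $k=\lfloor jh/2\rfloor$. Glue the triangles only along a spanning tree of the dual graph. This gives a polygon whose mutable quiver is a full subquiver of ours. Up to mutation, it is the quiver of any word for $w_0^j$ in the positive braid monoid \cite{GS,SW}. One such word alternates between the two halves of a bipartite Coxeter element $c$, and begins with $c^k$. The quiver of $c^k$ is the product $D\boxtimes A_{k-1}$, where $D$ is the Dynkin diagram of $G$.

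The products $A_2\boxtimes A_3$ and $A_3\boxtimes A_2$ have mutation type $E_6$. The product $B_2\boxtimes A_2$ has type $F_4$, and $G_2\boxtimes A_1$ is an edge of weight $3$. So an obstruction occurs, except in the following cases:
\begin{itemize}
\item $j=1$ and $G$ has type $A_2$, $A_3$, $A_4$ or $B_2$;
\item $j=2$ and $G$ has type $A_2$.
\end{itemize}
In these cases there are at most $10$ mutable vertices. This proves the proposition when $\dim\X_{G,S}>10$.

If $S$ has no boundary, then $\dim\X_{G,S}=|\chi(S)|\dim G$. So only types $A_2$ and $B_2$ with $\chi(S)=-1$ remain. In type $B_2$ there are $10>6$ vertices and an $F_4$ obstruction.

In type $A_2$ there are two triangles sharing all three edges, with interior vertices $t_1$ and $t_2$. Each edge carries one vertex $v_i$ with arrows $t_1\to v_i\to t_2$, and there are no arrows among $v_1,v_2,v_3$. Mutating at these three vertices produces three arrows from $t_1$ to $t_2$. So this case is wild too.
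\end{proof}

\subsection{The higher mapping class group}

Consider a connected wild seed without frozen variables, and let $\Gamma$ be its cluster modular group. With the maximum convention, $N_J$ is the space of real tropical points of the $\A$-variety. For a punctured surface, it is the space of real $\A$-laminations.

\begin{prop}\label{dynamics}
The filling points form a nonempty open $\Gamma$-invariant cone, on which $\Gamma$ acts properly discontinuously.
\end{prop}

\begin{proof}
The pairing $H(m,g)$ is a limit of rescaled tropicalizations, at $m$, of theta functions on the $\A$-variety. These are positive Laurent polynomials in every seed. So by (T2), $H$ does not depend on the seed, and it is $\Gamma$-invariant. The cone is therefore invariant, and it is nonempty by Theorem~\ref{filling}.

On a compact set of filling points we have $c_0|g|\le H(m,g)\le C|g|$. If $m$ and $\gamma m$ both lie in this set, then
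$$c_0|\gamma g|\le H(\gamma m,\gamma g)=H(m,g)\le C|g|.$$
So the lattice points $\gamma\omega_j$ lie in a fixed finite set. These points determine the images of the initial cluster variables, and hence determine $\gamma$.
\end{proof}

\section{Comparison with other works}

The length functions and the conjecture are those of Goncharov and Shen \cite{GS}. The closest positive result is the theorem of Asaka, Ishibashi and Kano \cite{AIK} for finite type. Theorem~\ref{injective} extends its injectivity statement to the cluster complex in every type, and Theorem~\ref{general} shows that the full statement does not extend to any connected wild type.

The triangle of Section~\ref{ranktwo} is visible in the greedy basis of Lee, Li and Zelevinsky \cite{LLZ}. Tropical theta functions of positive log Calabi--Yau surfaces, where the same phenomenon occurs, were studied by Mandel \cite{Man}. The step that is new here is the passage from one wild pair to an arbitrary connected seed.

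Lemma~\ref{concat} rests on Muller's description of the scattering diagram of a subseed \cite{Mu}. Lemma~\ref{freeze} is a simple case of the comparison of theta functions under freezing, which is studied in \cite{CMMM}. Lemma~\ref{negative} is a convex form of the proper Laurent monomial property of \cite{CL}. The theta reciprocity of \cite{CMMM} suggests that filling points and proper laminations are one notion seen from the two Langlands dual sides. We constructed them separately and did not use this.

Some of the behaviour found here is known for the lengths of closed curves. Tholozan \cite{Tho} proved that every non-Fuchsian Hitchin representation of a closed surface group into $PSL_3(\R)$ dominates a Fuchsian one. Camacho-Cadena \cite{CC} found periodic Hamiltonian flows for the trace of a figure eight curve on convex projective pairs of pants. Burger, Iozzi, Parreau and Pozzetti \cite{BIPP} showed that the mapping class group acts properly discontinuously on projective geodesic currents of positive systole. Propositions~\ref{domination}, \ref{fixed} and~\ref{dynamics} are counterparts of these results for higher laminations. Statements about curves do not by themselves decide the conjecture, since in higher rank an earthquake may run along a lamination that is not a limit of weighted simple curves. The estimate $H(m,g)\ge c_0|g|$ controls all laminations at once.

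\end{document}
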